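\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\newcommand{\Ind}{\operatorname{Ind}_{G_{\Q_{p^2}}}^{G_{\Qp}}}

\title[Reductions of semi-stable representations via periods]{Reductions of semi-stable representations with large $\mathcal L$-invariant via periods}
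\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bergdall, Levin, and Liu on the reductions of 2-dimensional semi-stable representations of $\Gal(\overline{\Q}_p/\Qp)$ with large $\cL$-invariant. The proof estimates periods directly and uses neither Breuil modules nor Kisin modules. In weights $k>p+2$ it gives a better bound and applies to $p=2$ as well.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and an algebraic closure $\overline{\Q}_p$ of $\Qp$, and put $G_{\Qp}=\Gal(\overline{\Q}_p/\Qp)$. Bergdall, Levin, and Liu (\cite{BLL}) calculated the reduction modulo $p$ of a 2-dimensional semi-stable representation of $G_{\Qp}$ whose $\cL$-invariant is large in terms of its weight. The purpose of this article is to derive their theorem from basic properties of Fontaine's period rings.

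\subsection{Main result}
Let $v_p$ be the valuation on $\overline{\Q}_p$ with $v_p(p)=1$, and fix a square root $\varpi$ of $p$. Given an integer $k\geq 2$ and $\cL\in\overline{\Q}_p$, let $D_{k,\cL}$ be the filtered $(\varphi,N)$-module with basis $(e_1,e_2)$ and
\begin{equation}\label{eqn:D}
\varphi(e_1)=\varpi^k e_1,\qquad \varphi(e_2)=\varpi^{k-2}e_2,\qquad N(e_1)=e_2,\qquad N(e_2)=0,
\end{equation}
whose filtration jumps in degrees $0$ and $k-1$, with $\Fil^{k-1}$ spanned by $e_1+\cL e_2$. By \cite{CF}, it is $D_{\st}^{\ast}(V_{k,\cL})$ for a semi-stable representation $V_{k,\cL}$. We denote the semi-simplified reduction of $V_{k,\cL}$ by $\overline V_{k,\cL}$.

Let $\Q_{p^2}/\Qp$ be unramified of degree two. On $G_{\Q_{p^2}}$ we have the unramified quadratic character $\chi$ and the fundamental character $\omega_2$ given by the action on a $(p^2-1)$-st root of $-p$, both taken modulo $p$. The theorem we re-prove is the following.

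\begin{thm}[{\cite[Theorem 1.1]{BLL}}]\label{thm:BLL}
Let $p$ be odd, $k\geq 4$, and
\[
v_p(\cL)<2-\frac k2-v_p((k-2)!).
\]
Then $\overline V_{k,\cL}\cong\Ind(\omega_2^{k-1}\chi)$.
\end{thm}

Our argument gives more. Below, $\log_p$ is the real logarithm to the base $p$.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
The reduction $\overline V_{k,\cL}$ is the semi-simplification of $\Ind(\omega_2^{k-1}\chi)$ in each of the following cases:
\begin{enumerate}
\item $(p-1)(k-1)>p+1$ and $\displaystyle v_p(\cL)<1-\frac k2+\frac{k-1}{p+1}-\lfloor\log_p(k-2)\rfloor$;
\item $4\leq k\leq p+1$ and $\displaystyle v_p(\cL)<2-\frac k2$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:intro} contains Theorem \ref{thm:BLL}. Indeed, the induction is already semi-simple when $p$ is odd. For $k\leq p+1$ we apply (b). For $k\geq p+2$ we apply (a), noting that $\frac{k-1}{p+1}\geq 1$ and $\lfloor\log_p(k-2)\rfloor\leq v_p((k-2)!)$.

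In small weights, $\overline V_{k,\cL}$ has been studied for every $\cL$. Breuil and M\'ezard (\cite{BM}) and Guerberoff and Park (\cite{GP}) treated $k<p$ by constructing strongly divisible modules. Chitrao and Ghate (\cite{CG1}) treated $k\leq p+1$, for $p\geq5$, through the $p$-adic and mod $p$ local Langlands correspondences. An approach by limits of crystalline representations is due to Chitrao, Ghate, and Yasuda (\cite{CGY}). So, in case (b) only the proof is new.

In unbounded weights, the closest work is \cite{BLL} itself. The proof there calculates a Breuil module, converts it into a $\varphi$-module of finite height, and descends the latter to a Kisin module by the algorithm of Bergdall and Levin (\cite{BL}). The case $k=4$, $p\geq5$ is quoted from \cite{BM}. We need none of these steps.

\begin{rmk}
Whether the bound in Theorem \ref{thm:BLL} can be improved is asked in \cite[Remark 1.2]{BLL}. Chitrao and Ghate (\cite{CG2}) recently showed that $v_p(\cL)<1-\frac k2$ suffices when $p\geq5$ and $k\in[p+5,2p]\cup[2p+6,3p+1]$, which is an improvement on the second interval. Case (a) includes their result.
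\end{rmk}

\subsection{Overview of strategy}
Put $h=k-1$ and $a_p=\varpi^{k-2}+\varpi^k$. Evaluating $D_{k,\cL}$ on a vector of $V_{k,\cL}$ produces a period $g$ with
\[
\varphi^2(g)-a_p\varphi(g)+p^hg=0.
\]
Up to an error of the form $\cL^{-1}\cdot(\text{truncated logarithm})\cdot(\text{period})$, the element $g$ lies in $\Fil^h$.

For case (a), we consider the Gauss valuations $\nu_r(g)$, which form a concave function of $r>0$. The displayed equation and concavity give $\nu_p(g)-\nu_1(g)\geq\frac h{p+1}$. This makes the error negligible at $r=1$, so the slope of $\nu_r(g)$ drops by at least $h$ there. Concavity then gives the opposite inequality. The resulting equality determines the leading term of $g$, and the Galois action on leading terms is the reduction we want. For case (b), we replace the Gauss valuation by the $p$-adic norm of the ring $A_{\max}$ and find the leading term from a congruence.

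\begin{rmk}
Several ideas are borrowed. Viewing $V_{k,\cL}$ as a perturbation of the crystalline representation with trace $a_p$ is the starting point of \cite{BLL}, where the heuristic is credited to Berger and Breuil. Our truncated logarithm plays the part of the polynomial $z$ in that article. Reading tame inertia from valuations of periods is classical, and Section \ref{subsec:small} is in the spirit of Fontaine and Laffaille (\cite{FL}). We use Gauss valuations and Newton polygons as developed by Fargues and Fontaine (\cite{FF}).
\end{rmk}

\subsection{Global context}
Calculations of Gr\"af and Pollack, reported in \cite[Section 1.3]{BLL}, exhibit a newform of weight $6$ and level $51$ with $v_3(\cL)=-2$. It satisfies the conclusion of Theorem \ref{thm:BLL} but not the hypothesis. Theorem \ref{thm:intro} accounts for this example, since for $p=3$ and $k=6$ it requires only $v_3(\cL)<-\frac74$.

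As $k\to\infty$, the bound in case (a) is $-\frac{p-1}{2(p+1)}k+O(\log k)$. The same constant appears in the conjecture of Bergdall and Pollack (\cite{BP}) that the numbers $-\frac{2(p+1)}{(p-1)k}v_p(\cL_f)$, for newforms $f$, equidistribute on $[0,1]$. For $p\geq 11$, An (\cite{An}) proved this for newforms lifting a fixed irreducible residual representation that is reducible and very generic at $p$. Whenever such a modular residual representation exists, the constant $\frac{p-1}{2(p+1)}$ therefore cannot be lowered.

\section{Theoretical background}\label{sec:theory}

This section collects the facts about period rings that we use, and then gives a criterion for recognizing a reduction from leading terms of periods (Proposition \ref{prop:criterion}).

\subsection{Notations}
Our coefficient field is a finite extension $F/\Qp$ containing $\Q_{p^2}$, $\varpi$, and $\cL$. It has ring of integers $\Lambda$, uniformizer $\pi$, and residue field $\F$. The actions of $\varphi$ and $G_{\Qp}$ are always extended linearly over the coefficients.

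Let $R$ be the tilt of $\cO_{\mathbb C_p}$. Fix $\rho\in R$ given by a compatible system of $p$-power roots of $-p$, and normalize the valuation $v$ on $R$ by $v(\rho)=1$. Let $G_\infty\subseteq G_{\Qp}$ be the stabilizer of $\rho$. We set
\[
u=[\rho],\qquad E=u+p,\qquad q=E/p=1+u/p.
\]
Let $A=\Lambda\otimes_{\Z_p}W(R)$, and write $a\mapsto\bar a$ for the map to $\overline A=A/\pi A=\F\otimes_{\F_p}R$. The ring $\overline A$ is a finite product of copies of $R$. For $y\in\overline A$, let $v(y)$ be the least valuation of a component. Then $v(\varphi(y))=pv(y)$ and $v(\rho y)=1+v(y)$.

We abbreviate $F\otimes_{\Qp}\Fil^jB_{\dR}$ to $\Fil^j$. The element $E$ generates the kernel of the surjection $\theta:W(R)\to\cO_{\mathbb C_p}$ and is a uniformizer of $B_{\dR}^+$ (see \cite{Fontaine}). Hence
\begin{equation}\label{eqn:fil}
A\cap\Fil^j=E^jA\qquad(j\geq0).
\end{equation}

\subsection{Period rings}
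The ring $A$ is a finite product of rings of ramified Witt vectors of $R$. So each $f\in A[1/p]$ has a unique expansion $f=\sum_{n\gg-\infty}\pi^n[y_n]$ with $y_n\in\overline A$. For real $r>0$, its \emph{Gauss valuation} is
\begin{equation}\label{eqn:gauss}
\nu_r(f)=\min_n\{nv_p(\pi)+rv(y_n)\}.
\end{equation}
Let $B_F^+$ be the completion of $A[1/p]$ for the family $(\nu_r)_{r>0}$. We use the following standard facts, for which see \cite[Chapter 1]{FF} (where $r$ is normalized differently).
\begin{itemize}
\item We have $B_F^+=F\otimes_{\Qp}\bigcap_{n\geq0}\varphi^n(B_{\crys}^+)$.
\item On $B_F^+$, each $\nu_r$ is ultrametric, Galois invariant, and finite on non-zero elements, and $\nu_r(\varphi(f))=\nu_{pr}(f)$.
\item We have $\nu_r(ff')\geq\nu_r(f)+\nu_r(f')$, with equality if $f$ lies in $F$ or in $W(R)[1/p]$.
\end{itemize}
Note that $\nu_r(q)=\min\{0,r-1\}$.

We also use $S=\Lambda\otimes_{\Z_p}A_{\max}$, the $p$-adic completion of $A[q]=A[u/p]$ (see \cite[Section III.2]{Colmez}). Its elements are the series in $q$, or equivalently in $u/p$, whose coefficients lie in $A$ and tend to zero $p$-adically. It is stable under $\varphi$ and $G_{\Qp}$, and $B_F^+\subseteq S[1/p]\subseteq\Fil^0$.

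\begin{lemma}\label{lem:positive}
\leavevmode
\begin{enumerate}
\item If $P\subseteq F\otimes_{\Qp} B_{\crys}$ is a finite-dimensional, $\varphi$-stable subspace contained in $\Fil^0$, then $P\subseteq B_F^+$.
\item For $j\geq0$ we have $B_F^+\cap\Fil^j=q^jB_F^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Th\'eor\`eme 5.3.7]{Fontaine}, if $b\in B_{\crys}$ and $\varphi^n(b)\in B_{\dR}^+$ for all $n\geq0$, then $\varphi^2(b)\in B_{\crys}^+$. Since $\varphi$ is injective, we get $P=\varphi^{n+2}(P)\subseteq F\otimes\varphi^n(B_{\crys}^+)$ for all $n\geq 0$. This proves (a).

For (b), induction reduces us to $j=1$. Write $f\in B_F^+\cap\Fil^1$ as a limit of elements $f_n\in A[1/p]$. Then $\theta(f_n)\to0$. After changing $f_n$ by an element of $p^{m_n}A$, with $m_n\to\infty$, we may assume $\theta(f_n)=0$. Thus $f_n=qw_n$ with $w_n\in A[1/p]$. The sequence $(w_n)$ is Cauchy for every $\nu_r$, and its limit $w$ satisfies $f=qw$.
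\end{proof}

For non-zero $f,f'\in B_F^+$, write $f\sim_rf'$ if $\nu_r(f-f')>\nu_r(f)$. This is an equivalence relation, and it implies $\nu_r(f)=\nu_r(f')$. By a \emph{monomial} we mean an element $c[y]$ with $c\in F^\times$ and $0\neq y\in\overline A$.

\begin{lemma}\label{lem:newton}
Let $f\in B_F^+$ be non-zero.
\begin{enumerate}
\item The function $r\mapsto\nu_r(f)$ is concave and continuous. In particular, $\sim_r$ is an open condition on $r$.
\item Suppose this function is affine on an open interval $I$, and let $r_0\in I$. Then $f\sim_{r_0}m$ for some monomial $m$, and any such $m$ satisfies $f\sim_rm$ for all $r\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\nu_r$ is non-decreasing in $r$, on any compact interval we have $f\sim_rf'$ for a single $f'\in A[1/p]$. So (a) follows from \eqref{eqn:gauss}.

To find $m$, we may likewise assume $f\in A[1/p]$. The affine functions of $r$ in \eqref{eqn:gauss} have distinct constant terms. If two of them attained the minimum at $r_0$, their slopes would differ and $\nu_r(f)$ would have a corner there. So only one does, and we take $m$ to be the corresponding term.

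Finally, let $m\neq f$ be any monomial with $f\sim_{r_0}m$. The affine functions $\nu_r(f)$ and $\nu_r(m)$ agree near $r_0$, hence on $I$. Thus $\nu_r(f-m)-\nu_r(f)$ is concave and non-negative on the open interval $I$. It is positive at $r_0$, so it is positive throughout.
\end{proof}

\subsection{Recognizing a reduction}
Fix an integer $h\geq1$. Choose $\gamma\in R$ and $\epsilon\in\overline{\F}_p\subseteq R$ with $\gamma^{p^2-1}=\rho$ and $\epsilon^{p^2-1}=-1$, and put
\[
y_0=\epsilon\gamma^h,\qquad s=v(y_0)=\frac h{p^2-1}.
\]
Then $\varphi^2(y_0)+\rho^hy_0=0$. We call a non-zero $y\in\overline A$ an \emph{approximate solution} if
\begin{equation}\label{eqn:approx}
v\bigl(\varphi^2(y)+\rho^hy\bigr)>h+v(y).
\end{equation}
This inequality forces $p^2v(y)=h+v(y)$, that is, $v(y)=s$.

\begin{prop}\label{prop:criterion}
Let $V$ be a 2-dimensional continuous representation of $G_{\Qp}$ over $F$, and let $w:V\to B_F^+$ be $F$-linear and $G_\infty$-equivariant. Suppose $\cN\subseteq\Fil^0$ is a $G_\infty$-stable $\Lambda$-submodule such that:
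\begin{enumerate}[label=(\roman*)]
\item an element $a\in[y_0]A$ lies in $\cN$ if and only if $v(\bar a)>s$;
\item every line in $V$ contains a vector $\bv$ with $w(\bv)\in[y]+\cN$ for some approximate solution $y$.
\end{enumerate}
Then $\overline V$ is the semi-simplification of $\Ind(\omega_2^h\chi)$.
\end{prop}
\begin{proof}
Let $T=w^{-1}([y_0]A+\cN)$. By (i), $w$ induces a $\Lambda[G_\infty]$-linear map
\[
\kappa:T\longrightarrow y_0\overline A/\{y\mid v(y)>s\}=(\F\otimes_{\F_p}\overline{\F}_p)\,y_0,
\]
which kills $\pi T$. Let $\bv$ and $y$ be as in (ii), and write $y=y_0c$ with $v(c)=0$. Then \eqref{eqn:approx} says $v(\varphi^2(c)-c)>0$. So $\bv\in T$, and $\kappa(\bv)$ is a non-zero element of
\[
U=(\F\otimes_{\F_p}\F_{p^2})\,y_0.
\]
In particular, $T\cap F\bv=\Lambda\bv$. Since this applies to every line, $T$ is a lattice in $V$ and $\kappa$ embeds $T/\pi T$ into $U$. Both have dimension two, so $T/\pi T\cong U$.

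The group $H=G_\infty\cap G_{\Q_{p^2}}$ acts on $\gamma$ through $\omega_2$ and on $\epsilon$ through $\chi$. The decomposition $\F\otimes\F_{p^2}=\F\times\F$ splits $U$ into two lines. They are exchanged by the elements of $G_\infty$ outside $H$, and $H$ acts on one of them through $\omega_2^h\chi$. Hence $U\cong\Ind(\omega_2^h\chi)|_{G_\infty}$.

We return to $G_{\Qp}$ in the usual way (compare \cite[Corollary 2.3.2]{BL}). Semi-simple mod $p$ representations of $G_{\Qp}$ factor through its tame quotient. The group $G_\infty$ surjects onto that quotient, because its fixed field is a union of totally ramified extensions of $p$-power degree. So the claim may be checked on $G_\infty$, where it follows from $T/\pi T\cong U$ and the Brauer--Nesbitt theorem.
\end{proof}

\section{An explicit description of the periods}\label{sec:periods}

From now on $h\geq2$, $\cL\neq0$, and $V=V_{h+1,\cL}$, viewed over $F$. We translate \eqref{eqn:D} into three equations in $B_F^+$. Set
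\[
\alpha=\varpi^{h-1},\qquad a_p=(1+p)\alpha,\qquad \zeta=\frac1{\cL}\sum_{j=1}^{h-1}\frac{q^j}{j}.
\]
Since $p\alpha^2=p^h$, we have the identity of operators
\begin{equation}\label{eqn:factor}
(\varphi-\alpha)(\varphi-p\alpha)=\varphi^2-a_p\varphi+p^h.
\end{equation}

Recall from \cite{Fontaine} that $B_{\st}=B_{\crys}[\ell]$, where $\ell=\log[\rho]$ is fixed by $G_\infty$ and satisfies $\varphi(\ell)=p\ell$. We take $N=-d/d\ell$. (The other sign convention replaces $\cL$ by $-\cL$, which does not affect our statements.) The embedding into $B_{\dR}$, for the usual branch $\log(p)=0$, sends $\ell$ to
\[
\log(-u/p)=\log(1-q)=-\sum_{j\geq1}q^j/j.
\]

\begin{prop}\label{prop:periods}
There are $F$-linear, $G_\infty$-equivariant maps $V\to B_F^+$ whose values $x$, $g$, $w$ at any $\bv\in V$ satisfy
\begin{equation}\label{eqn:periods}
\varphi(x)=\alpha x,\qquad \varphi(g)-p\alpha g=(1-p)\alpha x,\qquad g+\zeta x=q^hw.
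\end{equation}
If $\bv\neq0$, then $g\neq0$.
\end{prop}
\begin{proof}
By definition, $D_{\st}^\ast(V)=\Hom_{F[G_{\Qp}]}(V,F\otimes_{\Qp}B_{\st})$, so we may evaluate $e_1$ and $e_2$ at $\bv$. Put
\[
x=\cL e_2(\bv),\qquad x'=e_1(\bv)+\ell e_2(\bv),\qquad g=x+x'.
\]
By \eqref{eqn:D}, both $x$ and $x'$ are killed by $N$, and $\varphi(x)=\alpha x$ and $\varphi(x')=p\alpha x'$. This gives the first two equations. Both elements lie in $\Fil^0$, hence in $B_F^+$ by Lemma \ref{lem:positive}(a). Next, $\zeta\equiv-\ell/\cL$ modulo $\Fil^h$, so
\[
g+\zeta x\equiv(e_1+\cL e_2)(\bv)\equiv0\pmod{\Fil^h}.
\]
By Lemma \ref{lem:positive}(b), $w=q^{-h}(g+\zeta x)$ lies in $B_F^+$. The three maps are equivariant because $G_\infty$ fixes $\ell$ and $q$. Finally, if $g=0$ then $x=0$ by the second equation, and so $e_1(\bv)=e_2(\bv)=0$. As $V$ is semi-stable, this implies $\bv=0$.
\end{proof}

\section{Estimates and reductions}\label{sec:estimates}

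We now prove Theorem \ref{thm:intro}, which in terms of $h=k-1$ reads as follows.

\begin{thm}\label{thm:main}
The reduction $\overline V_{h+1,\cL}$ is the semi-simplification of $\Ind(\omega_2^h\chi)$ in each of the following cases:
\begin{enumerate}
\item $\frac{h-1}2>\frac h{p+1}$ and $v_p(\cL^{-1})>\frac{h-1}2-\frac h{p+1}+\lfloor\log_p(h-1)\rfloor$;
\item $3\leq h\leq p$ and $v_p(\cL^{-1})>\frac{h-1}2-1$.
\end{enumerate}
\end{thm}

In both cases we show that the leading term of $w$ is an approximate solution. Sections \ref{subsec:large} and \ref{subsec:small} are independent of each other.

\subsection{Large weights}\label{subsec:large}
Put $\mu=v_p(a_p)$ and $\beta=\frac h{p+1}=(p-1)s$, and assume $\mu>\beta$. In this subsection, $g\in B_F^+$ is any non-zero solution of
\begin{equation}\label{eqn:recurrence}
\varphi^2(g)-a_p\varphi(g)+p^hg=0.
\end{equation}
Let $\Phi(r)=\nu_r(g)-\nu_1(g)$. This is a concave function with $\Phi(1)=0$, and we write $\Phi'_-$ and $\Phi'_+$ for its left and right derivatives. After subtracting $\nu_1(g)$, the three terms of \eqref{eqn:recurrence} have valuations at $r=1/p$ equal to
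\begin{equation}\label{eqn:three}
\Phi(p),\qquad\mu,\qquad h+\Phi(1/p).
\end{equation}
The least of these must occur at least twice. Moreover, if $\Phi(p)<\mu$, then by continuity
\begin{equation}\label{eqn:outer}
\varphi^2(g)\sim_r-p^hg\quad\text{and}\quad\Phi(p^2r)=h+\Phi(r)\qquad\text{for all $r$ near $1/p$.}
\end{equation}

\begin{lemma}\label{lem:lower}
We have $\Phi(p)\geq\beta$.
\end{lemma}
\begin{proof}
Since $\mu>\beta$, we may assume $\Phi(p)<\mu$. Then \eqref{eqn:outer} and concavity give
\[
h-\Phi(p)=-\Phi(1/p)\leq(1-1/p)\,\Phi_+'(1/p)=p(p-1)\,\Phi_+'(p)\leq p\,\Phi(p).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:large}
Suppose $g\sim_1q^hw$ with $w\in B_F^+$. Then $w\sim_1c[y]$ for some $c\in F^\times$ and some approximate solution $y$.
\end{prop}
\begin{proof}
For $r$ near $1$ we have $g\sim_rq^hw$, and so
\begin{equation}\label{eqn:corner}
\nu_r(g)=h\min\{0,r-1\}+\nu_r(w).
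\end{equation}
As $\nu_r(w)$ is concave, the slope of $\Phi$ drops by at least $h$ at $r=1$. Together with concavity and Lemma \ref{lem:lower}, this gives
\begin{equation}\label{eqn:chain}
\frac{-\Phi(1/p)}{1-1/p}\ \geq\ \Phi'_-(1)\ \geq\ h+\Phi'_+(1)\ \geq\ h+\frac{\Phi(p)}{p-1}\ \geq\ h+s.
\end{equation}
Since $(1-1/p)(h+s)=h-\beta$, we find $h+\Phi(1/p)\leq\beta\leq\Phi(p)$. But $\beta<\mu$, and the minimum in \eqref{eqn:three} occurs twice. Therefore $h+\Phi(1/p)=\beta=\Phi(p)$, and every inequality in \eqref{eqn:chain} is an equality.

It follows that $\Phi$ is affine of slope $h+s=p^2s$ on $[1/p,1]$ and affine of slope $s$ on $[1,p]$. Since $\Phi(p)<\mu$, we may apply \eqref{eqn:outer}, which shows that the slope remains $s$ on $[1,p+\delta]$ for some $\delta>0$.

By \eqref{eqn:corner}, $\nu_r(w)$ is affine near $1$. So Lemma \ref{lem:newton} gives a monomial with $w\sim_rc[y]$ for $r$ near $1$, and we rescale $g$ and $w$ to have $c=1$. Now $q\sim_r1$ for $r>1$ and $q\sim_ru/p$ for $r<1$. Hence
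\[
g\sim_r[y]\quad(1<r<p+\delta),\qquad\qquad g\sim_rp^{-h}[\rho^hy]\quad(1/p<r<1),
\]
first for $r$ close to $1$, and then on the whole of each interval by Lemma \ref{lem:newton}(b). Substituting these in \eqref{eqn:outer}, with $r$ slightly larger than $1/p$, gives $[\varphi^2(y)]\sim_r-[\rho^hy]$. Thus
\[
r\cdot v\bigl(\varphi^2(y)+\rho^hy\bigr)\geq\nu_r\bigl([\varphi^2(y)]+[\rho^hy]\bigr)>r\cdot(h+v(y)),
\]
which is \eqref{eqn:approx}.
\end{proof}

\subsection{Small weights}\label{subsec:small}
In this subsection we assume the hypotheses of Theorem \ref{thm:main}(b). Then $\alpha\in p\Lambda$ and $\cL^{-1}\in\pi\frac\alpha p\Lambda$, and the integers $1,\dots,h-1$ are units. So
\begin{equation}\label{eqn:zeta}
\zeta\in\pi S\qquad\text{and}\qquad p\alpha\zeta\in\pi\sum_{j=1}^{h-1}\Lambda\, p^{h-1}q^j\subseteq\pi(A\cap p^{h-1}S).
\end{equation}
We measure how far an element of $S$ is from $A$ by the decreasing sequence of subrings $S_j=A+p^jS$, for $j\geq0$. Expanding in powers of $q$ shows that also $S_j=A+E^jS$.

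\begin{lemma}\label{lem:Sj}
\leavevmode
\begin{enumerate}
\item $(S_h\cap p^iS)\cdot S_{h-i}\subseteq S_h$ for $0\leq i\leq h$.
\item $\varphi(S)\subseteq S_{h-1}\subseteq S_1$ and $\varphi(S_1)\subseteq A+\pi S_h\subseteq S_h$.
\item If $a\in A\cap\pi S_j$, then $v(\bar a)\geq j+1$.
\item If $z\in S$ and $E^hz\in A+\pi S_h$, then $z\in A+\pi S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate from $S_{h-i}=A+p^{h-i}S$. Since $\varphi(u/p)=p^{p-1}(u/p)^p$ and $p\varphi(u/p)\in A$, expanding in powers of $u/p$ gives $\varphi(S)\subseteq S_{p-1}$ and $\varphi(pS)\subseteq S_{2p-1}$. This proves (b), because $p-1\geq h-1$ and $2p-1>h$.

For (c), note that $S_j=A+E^j(A+qS)\subseteq A+\Fil^{j+1}$. So $a\in\pi A+E^{j+1}A$ by \eqref{eqn:fil}. For (d), write $E^hz=a+\pi E^hz'$ with $a\in A$ and $z'\in S$. Then $a\in E^hA$ by \eqref{eqn:fil}, and we divide by $E^h$.
\end{proof}

\begin{prop}\label{prop:small}
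Let $x,g,w$ be attached to a non-zero $\bv\in V$ by Proposition \ref{prop:periods}. Then $w\neq0$. If $w\in S$ and $w\notin\pi S$, then $w\in[y]+\pi S$ for an approximate solution $y$.
\end{prop}
\begin{proof}
Put $f=q^hw=g+\zeta x$, $X=\alpha x$, and $\eta=1-p+\varphi(\zeta)-p\zeta$. From \eqref{eqn:periods} we obtain
\begin{equation}\label{eqn:first}
\varphi(f)-p\alpha f=\eta X.
\end{equation}
Applying $\varphi-\alpha$ and using \eqref{eqn:factor} gives
\begin{equation}\label{eqn:second}
\varphi^2(f)-a_p\varphi(f)+E^hw=p\alpha\zeta\cdot X+\bigl(\varphi^2(\zeta)-(1+p)\varphi(\zeta)\bigr)\cdot\alpha X.
\end{equation}
By \eqref{eqn:zeta} and Lemma \ref{lem:Sj}(b), $\eta$ lies in $1+\pi S_1$. It is thus a unit of $S_1$, which is a $p$-adically closed subring of $S$. If $w=0$, then \eqref{eqn:first} gives $x=0$ and so $g=0$, contrary to $\bv\neq0$.

Now assume $w\in S$ and $w\notin\pi S$. We claim that the right-hand side of \eqref{eqn:second} lies in $\pi S_h$. The left-hand side of \eqref{eqn:first} lies in $S_1$, so $X\in S_1$. Hence $p\alpha\zeta\cdot X\in\pi S_h$, by \eqref{eqn:zeta} and Lemma \ref{lem:Sj}(a) with $i=h-1$. Also, $\alpha X=\varphi(X)$ lies in $S_h\cap pS$, while $\varphi(\zeta)$ and $\varphi^2(\zeta)$ lie in $\pi S_{h-1}$. Lemma \ref{lem:Sj}(a) with $i=1$ completes the proof of the claim.

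Since $\varphi^2(q)\in1+p^{p^2-1}S$ and $p^2-1>h$, we have $\varphi^2(f)\equiv\varphi^2(w)$ modulo $\pi S_h$. So \eqref{eqn:second} becomes
\begin{equation}\label{eqn:congruence}
\varphi^2(w)+E^hw\equiv a_p\varphi(q^hw)\pmod{\pi S_h}.
\end{equation}
By Lemma \ref{lem:Sj}(b), and because $a_p\in p\Lambda$,
\begin{equation}\label{eqn:contained}
\varphi^2(S)+a_p\varphi(S)\subseteq\varphi(S_1)\subseteq A+\pi S_h\subseteq S_h.
\end{equation}
Thus $E^hw\in A+\pi S_h$, and Lemma \ref{lem:Sj}(d) gives $w\in[y]+\pi S$ for some $y\in\overline A$. We have $v(y)<1$, since $u\in\pi S$ and $w\notin\pi S$.

By \eqref{eqn:contained} again, \eqref{eqn:congruence} remains true with $[y]$ in place of $w$. Furthermore $\varphi(q)\in1+p^{p-1}S$, and so $\varphi(q)^h\in1+p^hS$. (This is clear for $h<p$, and follows from the binomial theorem for $h=p$.) Hence $a_p\varphi(q^h[y])\in\pi S_h$, and we are left with
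\[
[\varphi^2(y)]+E^h[y]\in A\cap\pi S_h.
\]
Lemma \ref{lem:Sj}(c) now gives $v(\varphi^2(y)+\rho^hy)\geq h+1>h+v(y)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
It remains to apply Proposition \ref{prop:criterion} to the map $\bv\mapsto w$ of Proposition \ref{prop:periods}.

\begin{proof}[Proof in case \textup{(a)}]
Here $\mu=\frac{h-1}2>\beta$. Let $\cN=\{f\in B_F^+\mid\nu_1(f)>s\}$. Condition (i) of Proposition \ref{prop:criterion} holds, because an element $a'\in A$ has $\nu_1(a')>0$ exactly when $v(\overline{a'})>0$.

Let $\bv\neq0$. By \eqref{eqn:factor} and \eqref{eqn:periods}, $g$ is a non-zero solution of \eqref{eqn:recurrence}. The second equation in \eqref{eqn:periods} and Lemma \ref{lem:lower} give
\[
\nu_1(x)-\nu_1(g)\geq\min\{\Phi(p)-\mu,\,1\}\geq\beta-\mu.
\]
Since $\nu_1(q)=0$, the hypothesis on $\cL$ gives
\[
\nu_1(\zeta)\geq v_p(\cL^{-1})-\lfloor\log_p(h-1)\rfloor>\mu-\beta.
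\]
So $\nu_1(\zeta x)>\nu_1(g)$, which says that $g\sim_1q^hw$. By Proposition \ref{prop:large}, after rescaling $\bv$ we have $w\sim_1[y]$ for an approximate solution $y$. As $\nu_1([y])=s$, this is condition (ii).
\end{proof}

\begin{proof}[Proof in case \textup{(b)}]
Let $\cN=\pi S+\{a\in A\mid v(\bar a)>s\}$. Since $s\leq\frac p{p^2-1}<1$, condition (i) follows from Lemma \ref{lem:Sj}(c) with $j=0$. If $\bv\neq0$, then $w$ is a non-zero element of $S[1/p]$ by Proposition \ref{prop:small}. As $S$ is $p$-adically separated, we can rescale $\bv$ so that $w\in S$ and $w\notin\pi S$. The same proposition then gives condition (ii).
\end{proof}

This completes the proofs of Theorems \ref{thm:intro} and \ref{thm:BLL}.

\begin{rmk}
Section \ref{subsec:large} used nothing about $a_p$ except that $v_p(a_p)>\frac h{p+1}$. It therefore also applies to the crystalline representation $V_{h+1,a_p}$ with Hodge--Tate weights $0,h$ and Frobenius polynomial $X^2-a_pX+p^h$. There, one takes $g$ to be the value at $\bv$ of a generator of $\Fil^hD_{\crys}^\ast(V_{h+1,a_p})$, and $g=q^hw$ holds exactly by Lemma \ref{lem:positive}. We conclude that $\overline V_{k,a_p}\cong\overline V_{k,0}$ whenever $v_p(a_p)>\frac{k-1}{p+1}$. This may be compared with the bounds $\lfloor\frac{k-2}{p-1}\rfloor$ of \cite{BLZ} and $\lfloor\frac{k-1}p\rfloor$ of \cite{BL}. The expected bound is $\lfloor\frac{k-1}{p+1}\rfloor$, which we do not reach in general. See \cite{Arsovski,LTXZ} for results toward it by other methods.
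\end{rmk}

\end{document}
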